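\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,esint,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathrm G}
\newcommand{\K}{\mathrm K}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\numberwithin{equation}{section}

\title[Ricci curvature bounded below in $W^{-1,p}$]{On the volume growth of manifolds with Ricci curvature bounded below in $W^{-1,p}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

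\begin{document}
\begin{abstract}
We prove volume doubling and a Poincar\'e inequality for compact $n$-manifolds, $n\geq4$, whose Ricci tensor is bounded below up to the divergence of a tensor with small $L^p$ mean, for any $p>n$.
No non-collapsing assumption is made. This extends the precompactness theorem of Petersen and Wei.
It follows that an integral bound on the torsion of an $\mathrm{SU}(m)$-, $\mathrm{Sp}(m)$-, $\G_2$- or $\mathrm{Spin}(7)$-structure can replace the curvature hypothesis in Gromov's precompactness theorem, and that small torsion forces the fundamental group to be virtually nilpotent.
\end{abstract}

\maketitle

\section{Introduction}
Let $\G$ be one of the groups $\mathrm{SU}(m)$, $\mathrm{Sp}(m)$, $\G_2$, $\mathrm{Spin}(7)$, with its standard action on $\R^n$.
A $\G$-structure on an $n$-manifold $M$ determines a Riemannian metric $g$ and a unit spinor $\psi$, and $|\nabla\psi|$ is bounded by a multiple of the norm of the intrinsic torsion.
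When the torsion vanishes, $g$ is Ricci-flat and the Bishop--Gromov inequality applies. In general, one only has
\[
\Ric=\dv Q+\mbox{terms quadratic in }\nabla\psi,
\]
where the tensor $Q$ is linear in $\nabla\psi$.
Thus, an $L^p$ bound on the torsion controls the Ricci tensor in $W^{-1,p}$, but it says nothing about the size of its negative part.

The Bishop--Gromov inequality survives under several weaker hypotheses on the lowest eigenvalue of $\Ric$.
Petersen and Wei \cite{PW} obtained volume comparison and precompactness when its negative part is small in $L^q$, $q>n/2$ (see also \cite{Gal,DWZ}).
Kato-type bounds were considered in \cite{Car,CMT}, and scalar distributional bounds were introduced in \cite{ERST}. For measures in the extended Kato class, doubling and Poincar\'e inequalities were recently established in \cite{BRRT}.
There are also comparison theorems for $\Ric+\frac12\mathcal L_Vg$, where the correction is the divergence of a tensor of a very special kind \cite{WW,ZZ}.
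None of these results covers the divergence of an arbitrary tensor.

Accordingly, the compactness theorems for $\G_2$- and $\mathrm{Spin}(7)$-structures in \cite[Thm.~7.1]{LW} and \cite[Thm.~4.18]{DLS} assume bounds on the curvature and on the injectivity radius, and almost parallel spinors were studied in \cite{AS} under a sectional curvature bound.
Li, Ma and Zheng \cite{LMZ} proved Gromov--Hausdorff precompactness for complete gradient Laplacian solitons with controlled torsion and potential, using the soliton equation to bound the Bakry--\'Emery tensor.
This leaves the problem of whether an integral bound on the torsion suffices by itself, with no equation on the structure and no control on the volume or on the Sobolev constant.

We solve this problem for compact manifolds. Theorem \ref{MainThm} gives doubling and Poincar\'e inequalities, precompactness, and restrictions on $b_1(M)$ and $\pi_1(M)$ under a one-sided $W^{-1,p}$ bound on the Ricci tensor, for every $p>n$.
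In Section \ref{SecHeat}, we treat the case where the error is small at all points and all scales.
The main difficulty is that a small mean over $M$ carries no information on regions of very small volume. We rule out such regions in Section \ref{SecScale} by a gradient estimate for an auxiliary potential.
The last section contains the applications to $\G$-structures and two examples, one of which shows that the theorem fails for $p<n$.

\section{The main theorem}
Fix $n\geq4$ and real numbers $n<\nu<p$, and put $\alpha\coloneqq1-\nu/p$.
The letters $C,c$ denote positive constants depending only on $n,p,\nu$, which may change from line to line.
Manifolds are $n$-dimensional, connected and without boundary. We write $|E|$ for the volume of a set $E$, $\fint$ for the average, $\Delta=\dv\nabla$, and $P_t=e^{t\Delta}$.

We call a continuous function $\beta\geq0$ a {\em defect} of $(M,g)$ if there is a smooth section $Q$ of $T^*M\otimes S^2T^*M$ such that
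\[
\Ric\geq\dv Q-\beta^2g,\qquad |Q|\leq\beta,
\]
the divergence being taken in the first argument. Then, $\beta/\lambda$ is a defect of $\lambda^2g$ for every constant $\lambda>0$.
Given a vector field $Y$, let $Q_Y$ be the vector field dual to $Q(\cdot,Y,Y)$. By the Leibniz rule,
\begin{equation}\label{basic}
\Ric(Y,Y)\geq\dv Q_Y-2\beta|Y||\nabla Y|-\beta^2|Y|^2,\qquad |Q_Y|\leq\beta|Y|^2.
\end{equation}

We say that a point $y$ is {\em $(A,s)$-regular} if
\[
|B(y,b)|\leq A\left(\frac ba\right)^{\nu}|B(y,a)|,\qquad
\inf_{m\in\R}\int_{B(y,b/A)}|h-m|\leq Ab\int_{B(y,b)}|\nabla h|,
\]
for all $0<a\leq b\leq s$ and all smooth functions $h$. This property persists when $A$ increases or $s$ decreases.

\begin{theorem}\label{MainThm}
There are constants $A,c>0$ depending only on $n,p,\nu$, and for each $D>0$ there is $\varepsilon=\varepsilon(n,p,\nu,D)>0$, with the following property.
Let $(M,g)$ be a compact manifold with defect $\beta$, and assume that for some $\Lambda>0$
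\[
\Lambda\diam(M)\leq D,\qquad \left(\fint_M(\beta-\Lambda)_+^p\right)^{1/p}\leq\varepsilon\Lambda .
\]
Then:
\begin{enumerate}[1)]
\item\label{thm1} every point of $M$, and of any Riemannian covering of $M$, is $(A,c/\Lambda)$-regular;
\item\label{thm2} for fixed $\Lambda$ and $D$, these manifolds form a precompact class in the Gromov--Hausdorff topology, and their first Betti numbers are bounded.
\end{enumerate}
Moreover, there is $\varepsilon_0=\varepsilon_0(n,p)>0$ such that
\begin{enumerate}[1)]\setcounter{enumi}{2}
\item\label{thm3} if $M$ is compact and $\diam(M)\left(\fint_M\beta^p\right)^{1/p}\leq\varepsilon_0$, then $b_1(M)\leq n$ and $\pi_1(M)$ is virtually nilpotent.
\end{enumerate}
\end{theorem}

The proof takes up the next two sections. It uses the following standard facts, in which the constants also depend on $A$.
If all points of a complete manifold are $(A,s)$-regular, then $|B(x,R)|\leq e^{CR/s}|B(x,s)|$ for $R\geq s$, the $L^2$ Poincar\'e inequality holds on balls of radius at most $s$ \cite[Ch.~9]{HK}, and the heat kernel at $(x,z)$ is at most $C|B(x,\sqrt t)|^{-1}e^{-d(x,z)^2/Ct}$ for $t\leq s^2$ \cite[Ch.~5]{SC}.
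Summing over an $s$-net, and using the semigroup property for $t>s^2$, we get for bounded $h\geq0$ and all $t>0$
\begin{equation}\label{upper}
P_th\leq C\max\{1,s/\sqrt t\}^{\nu}\,\sup_y\fint_{B(y,s)}h .
\end{equation}
If we only know that the points of $B(y,4s)$ are $(A,4s)$-regular, then the parabolic Harnack inequality holds inside this ball \cite{Stu}, and it gives
\begin{equation}\label{lower}
P_t1_{B(y,s)}\geq c\quad\mbox{on }B(y,2s),\qquad s^2\leq t\leq2s^2.
\end{equation}
Indeed, the left-hand side, extended by $1$ for $t\leq0$, solves the heat equation on $B(y,s)\times\R$ and on $M\times(0,\infty)$, and one applies a Harnack chain starting from $(y,0)$.

\section{The heat semigroup}\label{SecHeat}
In this section, $M$ is a Riemannian covering of a compact manifold, possibly the trivial one, and $Q,\beta$ are lifted from the base.
We say that condition $\K(\kappa,T)$ holds if
\[
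\sqrt t\,(P_t\beta^p)^{1/p}\leq\kappa\,(t/T)^{\alpha/2}\quad\mbox{on }M,\qquad 0<t\leq T.
\]
It holds on $M$ if and only if it holds on the base. By Jensen's inequality, it implies the same bound with $p$ replaced by any exponent in $[1,p]$.

\begin{proposition}\label{Heat}
There are $\kappa_0,A_0>0$, depending only on $n,p,\nu$, such that $\K(\kappa_0,T)$ implies the following:
\begin{enumerate}[1)]
\item\label{heat1} $\sup|P_t\dv Z|\leq Ct^{-1/2}\sup\,(P_t|Z|^2)^{1/2}$ for $t\leq T$ and every $C^1$-bounded vector field $Z$;
\item\label{heat2} every point of $M$ is $(A_0,\sqrt T)$-regular.
\end{enumerate}
\end{proposition}

The proof adapts the Li--Yau estimate \cite{LY}. The derivation of doubling from it follows the pattern of \cite{BBG}, and the last step is modelled on Ledoux's proof of Buser's inequality \cite{Led}.

\begin{proof}
After rescaling, we assume $\K(\kappa,1)$ with $\kappa\leq1$ small. All times lie in $(0,1]$.

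{\em Step 1: the Fisher information.}
Call $u_0>0$ admissible if it is integrable and $\log u_0$ has bounded derivatives of all positive orders.
Such functions are dense among the non-negative $L^1$ functions: add to a non-negative test function a small multiple of $e^{-a\varrho}$, where $\varrho$ is a smoothed distance function and $a$ is large.
By the maximum principle and the Schauder estimates, $u=P_tu_0$ is comparable with $u_0$ and admissible, uniformly for $t\leq1$. This justifies the integrations by parts below.

Let $\int u_0=1$, $f=\log u$, $Y=\nabla f$, $H=\nabla^2f$. Bochner's formula gives
\begin{equation}\label{bochner}
(\partial_t-\Delta)(u|Y|^2)=-2u\left(|H|^2+\Ric(Y,Y)\right).
\end{equation}
Hence, by \eqref{basic}, the function $I(t)=\int u|Y|^2$ satisfies
\[
I'\leq-2\int u|H|^2+2\int u\left(\beta|Y|^3+2\beta|Y||H|+\beta^2|Y|^2\right).
\]
Since $\int u|Y|^4=-\int u\left(|Y|^2\Delta f+2H(Y,Y)\right)$, we have $\int u|Y|^4\leq C\int u|H|^2$.
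Also, $I^2=(\int u\Delta f)^2\leq n\int u|H|^2$, and $\int u\beta^4=\int u_0P_t\beta^4\leq\kappa^4t^{-2}$, as $p>4$. Young's inequality then yields
\[
I'\leq-\int u|H|^2+C\int u\beta^4\leq-\frac{I^2}n+\frac{C\kappa^4}{t^2}.
\]
As $I(0)$ is finite, it follows that $I(t)\leq2n/t$ when $C\kappa^4<2n$. Now
\[
\left|\int u_0\,P_t\dv Z\right|=\left|\int u\,g(Y,Z)\right|\leq I(t)^{1/2}\left(\int u_0\,P_t|Z|^2\right)^{1/2},
\]
and \ref{heat1}) follows, $u_0$ being arbitrary. From $\int|\nabla u|\leq I^{1/2}$ we also obtain, by density and duality,
\begin{equation}\label{L1}
\|\nabla P_t\phi\|_1\leq Ct^{-1/2}\|\phi\|_1,\qquad \|P_t\phi-\phi\|_\infty\leq C\sqrt t\,\|\nabla\phi\|_\infty,\qquad \phi\in C_c^\infty(M).
\end{equation}
Finally, suppose that $F$ and $Z$ are smooth, bounded and with bounded derivatives on $M\times[0,t]$, and that for a constant $m$
\[
(\partial_s-\Delta)F\leq\dv Z+m\,(t^{-1/2}\beta+\beta^2),\qquad|Z|\leq m\beta .
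\]
Duhamel's formula, point \ref{heat1}) and $\K(\kappa,1)$ give
\begin{equation}\label{duhamel}
F(\cdot,t)\leq\sup F(\cdot,0)+C\kappa m\int_0^ts^{\alpha/2-1}ds\leq\sup F(\cdot,0)+C\kappa m .
\end{equation}

{\em Step 2: the gradient bound.}
Let $v=P_s\phi$, with $\phi\in C_c^\infty(M)$ and $|\phi|\leq1$. By Bochner's formula and \eqref{basic}, $F=s|\nabla v|^2+v^2/2$ satisfies
\[
(\partial_s-\Delta)F\leq-2\dv(sQ_{\nabla v})+4s\beta^2|\nabla v|^2.
\]
If $m$ is the supremum of $s|\nabla v|^2$ on $M\times[0,1]$, then \eqref{duhamel} gives $m\leq\frac12+C\kappa m$. So, for small $\kappa$,
\begin{equation}\label{Lip}
\|\nabla P_t\phi\|_\infty\leq t^{-1/2}\|\phi\|_\infty .
\end{equation}

{\em Step 3: a Harnack inequality.}
Fix $n<N<N'<\nu$. Let $\phi\in C_c^\infty(M)$ with $0\leq\phi\leq1$, let $0<\delta\leq1$, and put $u=P_s\phi+\delta$.
Define $f,Y,H$ as before, and let $q=-\Delta f=|Y|^2-\partial_sf$.
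Since $uq=u|Y|^2-\Delta u$ and $q^2\leq n|H|^2$, formulas \eqref{bochner} and \eqref{basic} imply
\[
(\partial_s-\Delta)(uq)\leq-\frac2Nuq^2-2\dv(uQ_Y)+Cu\left(\beta|Y|^3+\beta^2|Y|^2\right).
\]
Thus, $F=s^2uq-\frac N2su$ satisfies
\[
(\partial_s-\Delta)F\leq-\frac2Nu\left(sq-\frac N2\right)^2-2\dv(s^2uQ_Y)+Cs^2u\left(\beta|Y|^3+\beta^2|Y|^2\right).
\]
By \eqref{Lip}, $|Y|\leq\delta^{-1}s^{-1/2}$, so \eqref{duhamel} applies with $m=C\delta^{-3}t$ and gives $tq\leq N/2+C\kappa\delta^{-4}$.
If $\kappa$ is small in terms of $\delta$, we get $|\nabla f|^2-\partial_tf\leq N'/2t$. Integrating along a geodesic,
\begin{equation}\label{harnack}
u(y,t_2)\geq u(x,t_1)\left(\frac{t_1}{t_2}\right)^{N'/2}\exp\left(-\frac{d(x,y)^2}{4(t_2-t_1)}\right),\qquad t_1<t_2 .
\end{equation}

{\em Step 4: the volume of balls.}
Let $k\geq2$ and $ka\leq1$. Take $\phi$ as in Step 3, supported in $B(x,a)$, with $\phi(x)=1$ and $|\nabla\phi|\leq2/a$.
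By \eqref{L1}, $P_{t_1}\phi(x)\geq\frac12$ for $t_1=ca^2\leq a^2$. With $t_2=k^2a^2$, \eqref{harnack} gives
\[
P_{t_2}\phi+\delta\geq2c_1k^{-N'}\quad\mbox{on }B(x,ka),
\]
where $c_1\in(0,1)$ does not depend on $k$ or $\delta$. We fix $k$ so that $c_1k^{-N'}\geq k^{-\nu}$, then $\delta=c_1k^{-N'}$, and then $\kappa=\kappa_0$.
As $\int P_{t_2}\phi=\int\phi\leq|B(x,a)|$, we obtain $|B(x,ka)|\leq k^\nu|B(x,a)|$. By iteration,
\begin{equation}\label{vol}
|B(x,b)|\leq k^\nu(b/a)^\nu|B(x,a)|,\qquad a\leq b\leq1 .
\end{equation}

{\em Step 5: the Poincar\'e inequality.}
Put $\theta=\frac14(3k)^{-\nu}$. We claim that there is a constant $\lambda\geq4/\theta$ such that, for $a\leq1/\lambda$ and smooth $h$ with $0\leq h\leq1$,
\begin{equation}\label{weakP}
\inf_{m\in\R}\int_{B(x,a)}|h-m|\leq\theta|B(x,a)|+\lambda a\int_{B(x,\lambda a)}|\nabla h| .
\end{equation}
Let $\chi$ be a cut-off function equal to $1$ on $B(x,a)$, supported in $B(x,\lambda a)$, with $|\nabla\chi|\leq2/\lambda a$.
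Let $t=(2a/\theta)^2$ and $v=P_t(\chi h)$. By \eqref{Lip}, $|v-v(x)|\leq\theta/2$ on $B(x,a)$.
For $\phi\in C_c^\infty(B(x,a))$ with $|\phi|\leq1$, \eqref{Lip} and \eqref{L1} give
\[
\int\phi\,(h-v)=\int_0^t\!\!\int g(\nabla P_s\phi,\chi\nabla h+h\nabla\chi)\,ds\leq2\sqrt t\int_{B(x,\lambda a)}|\nabla h|+\frac{C\sqrt t}{\lambda a}|B(x,a)| .
\]
This proves \eqref{weakP} for large $\lambda$.

Now let $a\leq1/20\lambda$, and let $E$ be an open set with smooth boundary filling at most half of $B(x,a)$.
For $z\in E\cap B(x,a)$, the ratio $|B(z,b)\smallsetminus E|/|B(z,b)|$ vanishes for small $b$, and by \eqref{vol} it is at least $2\theta$ for $b=2a$. So it equals $2\theta$ at some $a_z\leq2a$.
Applying \eqref{weakP} to smooth approximations of $1_E$, we find
\[
\theta|B(z,a_z)|\leq2\lambda a\,\area\left(\partial E\cap B(z,2\lambda a_z)\right).
\]
Vitali's covering lemma for the balls $B(z,2\lambda a_z)$ and \eqref{vol} give
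\[
|E\cap B(x,a)|\leq Ca\,\area\left(\partial E\cap B(x,5\lambda a)\right).
\]
Given a smooth function $h$ with median $m$ on $B(x,a)$, we apply this to $\{h>m+s\}$ and $\{h<m-s\}$ for almost every $s>0$.
The coarea formula yields $\int_{B(x,a)}|h-m|\leq Ca\int_{B(x,5\lambda a)}|\nabla h|$, and \ref{heat2}) follows.
\end{proof}

\section{The regularity scale}\label{SecScale}
From now on, $(M,g)$ is compact with defect $\beta$. We shall apply Proposition \ref{Heat} to metrics conformal to $g$, whose associated objects are marked with a hat.

\begin{lemma}\label{Conf}
Let $\ell>0$ be smooth with $|\nabla\ell|\leq1$, let $\hat g=\ell^{-2}g$, and let $s\leq\frac14$. There is $C_0=C_0(n,\nu)\geq1$ such that:
\begin{enumerate}[1)]
\item $\hat\beta=C_0(\ell\beta+1)$ is a defect of $\hat g$;
\item if $y$ is $(A,2s\ell(y))$-regular for $g$, then it is $(C_0A,s)$-regular for $\hat g$;
\item if $y$ is $(A,s)$-regular for $\hat g$, then it is $(C_0A,s\ell(y)/2)$-regular for $g$.
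\end{enumerate}
\end{lemma}
\begin{proof}
With $\phi=-\log\ell$, we have
\[
\widehat{\Ric}=\Ric-(n-2)(\nabla^2\phi-d\phi\otimes d\phi)-\left(\Delta\phi+(n-2)|d\phi|^2\right)g .
\]
Both $\nabla^2\phi$ and $(\Delta\phi)g$ are divergences of tensors linear in $d\phi$. Hence, $\widehat\Ric\geq\dv Q_1-C(\beta+|d\phi|)^2g$, with $|Q_1|\leq C(\beta+|d\phi|)$.
The tensor $\hat Q=\ell^{-2}Q_1$ satisfies $|\hat Q|_{\hat g}=\ell|Q_1|$ and $|\widehat{\dv}\,\hat Q-\dv Q_1|\leq C|d\phi||Q_1|$. Since $\ell|d\phi|\leq1$, the first assertion follows.

On $B(y,\ell(y)/2)$ we have $\frac12\leq\ell/\ell(y)\leq\frac32$. Consequently,
\begin{equation}\label{balls}
B(y,b\ell(y)/2)\subset\hat B(y,b)\subset B(y,2b\ell(y)),\qquad b\leq\tfrac14,
\end{equation}
and the other two assertions follow by comparing volumes and gradients on these balls.
\end{proof}

Fix $A_1\geq C_0A_0$, depending only on $n,p,\nu$, so large that all points of any compact manifold are $(A_1,s)$-regular for some $s>0$. This is possible as small balls are almost Euclidean.
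Let $\eta\leq1$ and $L\geq256$ be positive parameters. Until they are fixed, the constants $C,c$ do not depend on them.
Define $\rho(y)$ as the supremum of the numbers $s\in(0,1]$ such that $y$ is $(A_1,s)$-regular and
\begin{equation}\label{morrey}
a^p\fint_{B(y,a)}\beta^p\leq\eta^p\qquad\mbox{for all }a\leq s .
\end{equation}
Then $\inf\rho>0$, and the function
\[
r(x)\coloneqq\inf_{y\in M}\left(\rho(y)+\frac{d(x,y)}L\right)
\]
is $\frac1L$-Lipschitz, with $\inf\rho\leq r\leq\rho$.

Suppose that $\ell$ and $s$ are as in Lemma \ref{Conf} and that $2s\ell<\rho$ on $M$.
Then, all points are $(C_0A_1,s)$-regular for $\hat g$. By \eqref{balls} and \eqref{morrey}, the mean of $(\ell\beta)^p$ over each ball $\hat B(y,s)$ is at most $C(\eta/s)^p$. Therefore, \eqref{upper} gives
\begin{equation}\label{kato}
\sqrt t\,\big(\hat P_t(\ell\beta)^p\big)^{1/p}\leq C\eta\max\left\{\sqrt t/s,\,(\sqrt t/s)^\alpha\right\},\qquad t>0,
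\end{equation}
with $C$ independent of $s$.

\begin{lemma}\label{Improve}
If $L$ is large and $\eta$ is small, then every $y\in M$ is $(A_1,8r(y))$-regular.
\end{lemma}
\begin{proof}
Smoothing $Lr/3$, we find $\ell$ with $|\nabla\ell|\leq1$ and $Lr/4\leq\ell\leq Lr/2$.
Then \eqref{kato} holds with $s=1/2L$, so that $(\hat g,\hat\beta)$ satisfies $\K\left(C(\eta+L^{-1}),(64/L)^2\right)$.
When $C(\eta+L^{-1})\leq\kappa_0$, all points are $(A_0,64/L)$-regular for $\hat g$ by Proposition \ref{Heat}, and Lemma \ref{Conf} concludes the proof.
\end{proof}

We now fix $L$ and assume $\eta$ small enough for Lemma \ref{Improve}.
The lemma shows that, where $\rho$ is small and comparable with $r$, it is condition \eqref{morrey} that breaks down first.
Among the points $y$ with $\rho(y)\leq2r(y)$ and $r(y)<\frac18$, choose a maximal family $\{y_j\}$ such that the balls $B(y_j,4r_j)$ are disjoint, where $r_j=r(y_j)$. The family is finite, possibly empty.
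We claim that
\begin{equation}\label{near}
r(x)<\tfrac1{16}\quad\Longrightarrow\quad r_j\leq4r(x)\ \mbox{ and }\ d(x,y_j)\leq3Lr(x)\ \mbox{ for some }j .
\end{equation}
Indeed, take $y$ with $\rho(y)+d(x,y)/L\leq r(x)+\frac12\inf\rho$. Then $r(y)\geq r(x)-d(x,y)/L\geq\rho(y)/2$, while $r(y)\leq2r(x)$ and $d(x,y)\leq2Lr(x)$.
By maximality, $d(y,y_j)\leq4(r(y)+r_j)$ for some $j$. The Lipschitz bound on $r$ gives $r_j\leq2r(y)$, and \eqref{near} follows.

Since $y_j$ is $(A_1,4r_j)$-regular and $\rho(y_j)<4r_j<1$, the inequality in \eqref{morrey} fails at $y_j$ for some $a\in[r_j,4r_j]$.
The $L^p$ mean of $(\beta-\eta/2)_+$ over $B(y_j,a)$ is then at least $\eta/2a$. Hence,
\begin{equation}\label{mass}
\sum_jr_j^{-p}|B(y_j,2r_j)|\leq C\eta^{-p}\int_M(\beta-\eta/2)_+^p .
\end{equation}

It remains to show that the balls in \eqref{mass} cannot have negligible volume.
Choose smooth functions $\zeta_j$ with $1_{B(y_j,r_j)}\leq\zeta_j\leq1_{B(y_j,2r_j)}$, and set
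\[
f=\sum_jr_j^{-p}\zeta_j,\qquad w=(1-\Delta)^{-1}f=\int_0^\infty e^{-t}P_tf\,dt,\qquad U=(1+w)^{-\frac1{p-2}} .
\]
We have $w\geq0$, $\int w=\int f$ and $U\leq1$. By Lemma \ref{Improve}, \eqref{lower} applies at $y_j$ with $s=r_j$, so $w\geq cr_j^{2-p}$ on $B(y_j,2r_j)$. Thus,
\begin{equation}\label{Usmall}
U\leq Cr_j\quad\mbox{on }B(y_j,2r_j),\qquad fU^p\leq C\quad\mbox{on }M .
\end{equation}
Differentiating the definition of $U$, we get
\begin{equation}\label{Ueq}
U\Delta U=(p-1)|\nabla U|^2+\frac1{p-2}\left(fU^p-\frac{w\,U^2}{1+w}\right).
\end{equation}
The next lemma is an analogue of Colding's gradient estimate for powers of the Green function \cite{Col}.

\begin{lemma}\label{Grad}
If $\eta$ is small, then $|\nabla U|\leq C_1$ for a constant $C_1=C_1(n,p,\nu)$.
\end{lemma}
\begin{proof}
Let $\mu=\max|\nabla U|$. We may assume $\mu\geq1$. Put $\ell=U/\mu$, $\hat g=\ell^{-2}g$ and $\Psi=|\nabla\ell|^2$, so that $\max\Psi=1$. By \eqref{Usmall} and \eqref{Ueq},
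\[
\ell\Delta\ell=(p-1)\Psi+\sigma,\qquad|\sigma|\leq C\mu^{-2},
\]
with $\sigma$ smooth. We have $\ell\leq Cr$ on $M$. This is clear where $r\geq\frac1{16}$, and elsewhere it follows from $\ell(x)\leq\ell(y_j)+d(x,y_j)$, \eqref{near} and \eqref{Usmall}.
So \eqref{kato} holds with $s=c$. Consequently, $(\hat g,\hat\beta)$ satisfies $\K(\kappa_0,t_0)$ for some $t_0=t_0(n,p,\nu)\leq s^2$, and the function $\omega=\ell\beta+|\sigma|$ satisfies
\begin{equation}\label{omega}
(\hat P_t\omega^p)^{1/p}\leq C(\eta+\mu^{-2})\,t^{(\alpha-1)/2},\qquad t\leq t_0 .
\end{equation}

Let $E=\ell\nabla^2\ell$ and $\xi=\ell|\nabla\Psi|=|d\Psi|_{\hat g}$. Bochner's formula reads
\[
\tfrac12\ell^2\Delta\Psi=|E|^2+\ell^2g(\nabla\ell,\nabla\Delta\ell)+\ell^2\Ric(\nabla\ell,\nabla\ell).
\]
From the equation for $\ell$ and from \eqref{basic},
\begin{align*}
\ell^2g(\nabla\ell,\nabla\Delta\ell)&=(p-1)\left(\ell\,g(\nabla\ell,\nabla\Psi)-\Psi^2\right)+\ell\dv(\sigma\nabla\ell)-\sigma(\tr E+\Psi),\\
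\ell^2\Ric(\nabla\ell,\nabla\ell)&\geq\ell\dv(\ell Q_{\nabla\ell})-\omega-2\omega|E|-\omega^2 .
\end{align*}
The vector field $Z=\ell(\sigma\nabla\ell+\ell Q_{\nabla\ell})$ satisfies $|Z|_{\hat g}\leq\omega$.
Using the identities $\widehat\dv(\ell X)=\ell\dv X-(n-1)g(\nabla\ell,X)$ and $\hat\Delta\Psi=\ell^2\Delta\Psi-(n-2)\ell\,g(\nabla\ell,\nabla\Psi)$, we obtain
\[
\tfrac12\hat\Delta\Psi\geq|E|^2-2\omega|E|-(p-1)\Psi^2-C\xi-C(\omega+\omega^2)+\widehat\dv Z .
\]
Where $\Psi\geq\frac12$, the unit vector $e=\nabla\ell/|\nabla\ell|$ satisfies $|E(e,e)|\leq\xi$, because $\ell\,d\Psi=2E(\nabla\ell,\cdot)$. Hence,
\[
|E|^2\geq\frac{(\tr E-E(e,e))^2}{n-1}\geq\frac{(p-1)^2}{n-1}\Psi^2-C(\xi+\omega).
\]
Since $p>n$, the coefficient $(p-1)^2/(n-1)$ is strictly larger than $p-1$.
Absorbing $2\omega|E|$ into a small multiple of $|E|^2$, and bounding $C\xi$ by a small constant plus a multiple of $\xi^2$, we arrive at
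\[
\hat\Delta\Psi\geq c_2-C_2\xi^2-C(\omega+\omega^2)+2\,\widehat\dv Z\qquad\mbox{on }\{\Psi\geq\tfrac12\},
\]
with $c_2,C_2>0$ depending only on $n,p$.

Let $\Theta(x)=(x-\frac12)_+^m$, with an integer $m\geq C_2+3$. On $[0,1]$ we have $\Theta'\geq\Theta$ and $\Theta''\geq2C_2\Theta'$. So $\Phi=\Theta(\Psi)$ satisfies on all of $M$
\begin{align*}
\hat\Delta\Phi&\geq c_2\Theta'+\tfrac12\Theta''\xi^2-2\Theta''\omega\xi-C(\omega+\omega^2)+\widehat\dv(2\Theta'Z)\\
&\geq c_2\Phi-C(\omega+\omega^2)+\widehat\dv(2\Theta'Z).
\end{align*}
By point \ref{heat1}) of Proposition \ref{Heat} and \eqref{omega},
\[
\partial_t\big(e^{-c_2t}\hat P_t\Phi\big)\geq-C(\eta+\mu^{-2})\,t^{\alpha/2-1},\qquad t\leq t_0 .
\]
We integrate this at a point where $\Phi$ attains its maximum $2^{-m}$. Since $\hat P_{t_0}\Phi\leq2^{-m}$, we get
\[
2^{-m}(1-e^{-c_2t_0})\leq C(\eta+\mu^{-2}).
\]
For small $\eta$, this bounds $\mu$ from above.
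\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Fix $\eta$ so that Lemmas \ref{Improve} and \ref{Grad} hold and the constant $C\eta$ in \eqref{kato} is at most $\kappa_0$.
Rescale $g$ so that $\Lambda=\eta/2$. Then $\diam(M)\leq2D/\eta$, and \eqref{mass} gives $\int w=\int f\leq C\varepsilon^p|M|$.

By \eqref{near}, \eqref{Usmall} and Lemma \ref{Grad}, $U\leq Cr$ wherever $r<\frac1{16}$.
Choose $c_3<\frac1{16}$, depending only on $n,p,\nu$, so that $U\leq\frac14$ on $S=\{r\leq c_3\}$. We show that $S$ is empty if $\varepsilon$ is small.

Suppose not. Let $\delta=\frac1{20}\min\{c_3,1/C_1\}$ and $S_t=\{d(\cdot,S)<t\}$. On $S_{4\delta}$ we have $U\leq\frac12$, hence $w\geq1$. Therefore,
\[
|S_{4\delta}|\leq C\varepsilon^p|M| .
\]
Let $t\geq4\delta$. For each $z\in S_{t+\delta}\smallsetminus S_t$, let $z'$ be the point at distance $2\delta$ from $z$ on a shortest geodesic to $S$.
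Then $B(z',\delta)\subset S_t$, and $z'$ is $(A_1,4\delta)$-regular, since $z'\notin S$.
Take a maximal disjoint family among the balls $B(z',\delta)$. The concentric balls of radius $4\delta$ cover $S_{t+\delta}\smallsetminus S_t$, so $|S_{t+\delta}|\leq C|S_t|$.
Iterating, we get $|M|\leq e^{C(1+D)}\varepsilon^p|M|$, which is false for small $\varepsilon$.

Thus $\rho\geq r>c_3$. Taking $\ell=1$ and $s=c_3/2$ in \eqref{kato}, we see that $\K(\kappa_0,s^2)$ holds on $M$, and hence on its coverings. Proposition \ref{Heat} gives \ref{thm1}).

By \ref{thm1}) and the diameter bound, the number of disjoint balls of a given radius in $M$ is uniformly bounded. Precompactness follows from Gromov's criterion \cite[Ch.~5]{Gro}.
Next, let $d=\diam(M)$, and let $x$ be a point of the covering with deck group $H_1(M,\Z)/\mbox{torsion}$.
By a lemma of Gromov \cite[Ch.~5]{Gro}, this group has a free abelian subgroup $\Gamma$ of rank $b_1(M)$ with a basis moving $x$ by at most $2d$, and whose non-trivial elements move $x$ by at least $d$.
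The balls $B(\gamma x,d/2)$, $\gamma\in\Gamma$, are disjoint. So $b_1(M)\leq|B(x,3d)|/|B(x,d/2)|$, which is bounded by \ref{thm1}). This proves \ref{thm2}).

For \ref{thm3}), choose $\nu<n+1$ and rescale so that $d=1$. By \ref{thm1}) with $\Lambda=D=1$, all points of $M$ are $(A,c)$-regular, so balls of radius $c$ fill a definite fraction of $M$. Then \eqref{upper} gives
\[
\sqrt t\,(P_t\beta^p)^{1/p}\leq C\varepsilon_0\max\{\sqrt t,t^{\alpha/2}\}.
\]
Hence, $\K(\kappa_0,R^2)$ holds with $R=\kappa_0/C\varepsilon_0\geq1$, and all coverings of $M$ are $(A_0,R)$-regular at every point.
We may take $R$ as large as we wish by decreasing $\varepsilon_0$.

If $b_1(M)>n$, consider the combinations of $n+1$ basis elements of $\Gamma$ with coefficients in $\{1,\ldots,k\}$. They give $k^{n+1}$ disjoint translates of $B(x,\frac12)$ inside $B(x,3(n+1)k)$.
So $k^{n+1}\leq Ck^\nu$ whenever $3(n+1)k\leq R$, which is impossible for large $R$.

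Finally, let $x$ be a point of the universal covering. The symmetric set $\Sigma=\{\gamma\in\pi_1(M):d(x,\gamma x)\leq3\}$ generates $\pi_1(M)$. Counting translates of the Dirichlet domain of $x$, we find for $3k+2\leq R$
\[
\#(\Sigma^k)\,|M|\leq|B(x,3k+2)|\leq Ck^\nu|B(x,1)|\leq Ck^\nu\,\#\Sigma\,|M| .
\]
By a theorem of Breuillard, Green and Tao \cite[Sect.~11]{BGT}, there is $k_0(n)$ such that a group generated by a finite symmetric set $\Sigma\ni1$ is virtually nilpotent as soon as $\#(\Sigma^k)\leq k^{n+1}\#\Sigma$ for one $k\geq k_0(n)$.
This condition is met when $R$ is large.
\end{proof}

\begin{remark}
If $Q=0$ and $\beta^2$ is the negative part of the lowest Ricci eigenvalue, then the precompactness statement is that of \cite{PW}, in the same range of exponents $q=p/2>n/2$.
\end{remark}

\section{The case of $\G$-structures}
We now return to the problem described in the introduction.

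\begin{corollary}\label{Spinor}
Theorem \ref{MainThm} holds for compact spin manifolds carrying a unit spinor $\psi$, with $|\nabla\psi|$ in place of $\beta$.
In particular, it holds for compact manifolds with an $\mathrm{SU}(m)$-, $\mathrm{Sp}(m)$-, $\G_2$- or $\mathrm{Spin}(7)$-structure, with the norm of the intrinsic torsion in place of $\beta$.
\end{corollary}
\begin{proof}
Let $\mathcal D$ be the Dirac operator, let $\langle\cdot,\cdot\rangle$ be the real inner product on spinors, and define $Q$ by polarizing
\[
Q(X,Y,Y)=2\left\langle X\cdot\nabla_Y\psi-g(X,Y)\,\mathcal D\psi,\;Y\cdot\psi\right\rangle .
\]
The identity $\Ric(Y)\cdot\psi=2\sum_ie_i\cdot(\nabla^2_{e_i,Y}\psi-\nabla^2_{Y,e_i}\psi)$, see \cite[Sect.~3.1]{Fri}, gives
\[
(\dv Q)(Y,Y)=\Ric(Y,Y)+2\sum_i\langle e_i\cdot\nabla_Y\psi,Y\cdot\nabla_{e_i}\psi\rangle-2\langle\mathcal D\psi,Y\cdot\nabla_Y\psi\rangle .
\]
Hence, $C|\nabla\psi|$ is a defect. Each of the listed groups lifts to $\mathrm{Spin}(n)$ and fixes a unit spinor. The corresponding spinor field is parallel for the minimal connection of the structure, so its Levi-Civita derivative is linear in the intrinsic torsion.
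\end{proof}

For closed $\G_2$-structures, the hypothesis involves the scalar curvature only.

\begin{corollary}\label{Closed}
Let $q>\frac72$. For all $k,d>0$ there is $\varepsilon>0$ such that the compact $7$-manifolds with a closed $\G_2$-structure satisfying
\[
\diam(M)\leq d,\qquad\fint_M(-\Scal-k)_+^q\leq\varepsilon,
\]
form a precompact class in the Gromov--Hausdorff topology.
Moreover, if $\diam(M)^{2q}\fint_M|\Scal|^q$ is smaller than a positive constant depending only on $q$, then $b_1(M)\leq7$ and $\pi_1(M)$ is virtually nilpotent.
\end{corollary}
\begin{proof}
The intrinsic torsion is given by a $2$-form $\tau$, and $\Scal=-\frac12|\tau|^2$ by \cite[Sect.~4.6]{Bry}.
So $(|\tau|-\sqrt{2k})_+^2\leq2(-\Scal-k)_+$, and we apply Corollary \ref{Spinor} with $p=2q$.
\end{proof}

Our first example shows that these hypotheses give no integral bound on the negative part of the Ricci tensor.

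\begin{example}
On $\R^7/(2\pi\Z)^7$, let $z^j=x^{2j-1}+ix^{2j}$ and $\lambda=k^{-3/2}\sin(kx^7)$, with $k$ a positive integer. The $3$-form
\[
\varphi=\left(e^{\lambda}dx^1\wedge dx^2+e^{-\lambda}dx^3\wedge dx^4+dx^5\wedge dx^6\right)\wedge dx^7+\mathrm{Re}\left(dz^1\wedge dz^2\wedge dz^3\right)
\]
is a closed $\G_2$-structure with metric $e^\lambda|dz^1|^2+e^{-\lambda}|dz^2|^2+|dz^3|^2+(dx^7)^2$.
The Ricci eigenvalues are $\lambda''/2$, $-\lambda''/2$ and $0$, each counted twice, and $-(\lambda')^2$.
As $k\to\infty$, the scalar curvature tends to zero uniformly, while the $L^1$ norm of the negative part of $\Ric$ grows like $\sqrt k$.
\end{example}

The second example shows that the theorem does not extend to $p<n$. We do not know what happens for $p=n$.

\begin{example}
Fix a metric on $\R^7\#\,\R^7$ which is Euclidean outside a compact set. Since the real spinor bundle has rank $8$, a choice of parallel unit spinors on the two ends extends to a global unit spinor $\psi$.
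Scale the metric by $\delta^2$ and glue the ends into two fixed flat tori. This gives $\G_2$-structures on $M=\mathbb T^7\#\,\mathbb T^7$ with bounded diameter, volume bounded below, and
\[
\int_M|\nabla\psi|^p=O(\delta^{7-p}).
\]
For $p<7$, this tends to zero with $\delta$. On the other hand, $b_1(M)=14$ and $\pi_1(M)=\Z^7*\Z^7$ has exponential growth.
\end{example}

\end{document}
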